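# Dephasing of a charged spatial qubit to all orders in the Coulomb interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A charged matter-wave interferometer loses visibility to the ions left in its vacuum chamber. Scattering theory assigns an infinite rate to this process, and finite estimates have relied on straight trajectories, cutoffs or an expansion in the interaction. In this paper, we derive the dephasing from the Schrödinger equation for an ideal thermal gas. The Coulomb potential is unscreened and may have either sign and any strength. The arms follow arbitrary closed paths along one axis, with any superposition size. We prove that for a long interferometric time $\tau$ the dephasing is $A\tau\ln\tau+B\tau+o(\tau)$, and we find $A$ and $B$ explicitly, with no cutoff left undetermined. As an example, we apply the formula to a Stern-Gerlach interferometer in a room-temperature ion gas, where it lies almost a factor of four below its own lowest order in the interaction.

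## I. Introduction

Spatial superpositions of ions and micro-particles are a resource for quantum sensing, for quantum gates and for proposed tests of gravity-induced entanglement [2]. All of these require the two arms of an interferometer to stay coherent while gas particles fly past.

Schut et al. [1] analysed the electromagnetic dephasing caused by such particles. They treated the particles as classical sources on straight lines, linearised the force in the superposition size and took the phase to be Gaussian. Among the charge and dipole couplings they compared, the Coulomb interaction was by far the most damaging. It is also the only one for which the theory of collisional decoherence [3] diverges at small angles. For dipolar couplings that theory remains available [4].

Several other works address long-range baths. Kunjummen, Carney and Taylor [5] obtained finite results for atom interferometers by separating near and distant particles with a cutoff radius. Takeda, Tomizuka and Tanaka [6] found a logarithmic build-up of decoherence in a Newtonian gas, using a second-order cumulant and coarse-graining windows. Badurina and Zurek [7] derived a finite-time influence action to second order in the coupling. Budkov [8] included dynamical screening for a Gaussian plasma potential in the eikonal approximation. Non-perturbative results exist for short-range impurities [9].

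The expansion parameter of the Coulomb problem is $\eta=q_{\rm int}q_{\rm ext}/4\pi\epsilon_0\hbar v$. For thermal ions it is several thousand, so a non-perturbative treatment is needed. We provide one here, which to our knowledge is the first for this problem. It uses three known ingredients: the Coulomb ladder operators [10], the Coulomb scattering matrix [11] and Sommerfeld's bremsstrahlung formula [12]. The new step is a bound on all higher orders in the superposition size that can be summed over angular momentum.

We will first define the dephasing and recall the two standard approximations (Sec. II). We will then state the result (Sec. III), discuss its limits (Sec. IV) and apply it (Sec. V). The proof is in Appendices A–D.

## II. Dephasing in an ideal gas

### A. General noise analysis

As in Ref. [1], the arms $j=L,R$ follow prescribed paths in the $\hat x$-direction. We write them as $x_j(t)=\xi_j(t/\tau)$, where the shapes $\xi_j$ are absolutely continuous and $\xi_j(0)=\xi_j(1)=0$. The separation and its Fourier transform are
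$$\Delta(t)=x_R-x_L=\xi(t/\tau),\qquad \tilde\Delta(\omega)=\int_0^\tau\Delta(t)e^{i\omega t}dt .$$
A gas particle of mass $m$ evolves with
$$H_j(t)=\frac{\mathbf p^2}{2m}+\frac{\kappa}{|\mathbf r-x_j(t)\hat x|},\qquad \kappa=\frac{q_{\rm int}q_{\rm ext}}{4\pi\epsilon_0}. \tag{1}$$
We call the propagator over $[0,\tau]$ $U_j$, and we write $H$ for Eq. (1) with $x_j=0$.

The gas particles are independent, unbound and initially thermal, with density $n$ far from the charge. Their one-body density operator is $\rho=\varrho(H)$, where
$$\varrho(E)=n\left(\frac{2\pi\hbar^2}{mk_BT_{\rm gas}}\right)^{3/2}e^{-E/k_BT_{\rm gas}}\quad(E>0), \tag{2}$$
and $\varrho=0$ on bound states. For $\kappa<0$, the motion of the charge may still capture particles into bound states.

Let $\Pi$ be a finite-rank projection, and consider the finite gas $\rho_\Pi=\rho^{1/2}\Pi\rho^{1/2}$ with a Poissonian particle number. As in the theory of line broadening [13], the coherence between the arms is multiplied by
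$$e^{-{\rm Tr}\rho_\Pi}\sum_{N\ge0}\frac{[{\rm Tr}\,\rho_\Pi U_L^\dagger U_R]^N}{N!}=\exp{\rm Tr}\,\rho_\Pi(U_L^\dagger U_R-1).$$
We take the modulus and let $\Pi$ increase to the identity. The visibility then converges monotonically to $e^{-\Gamma_{\rm n}/2}$, with
$$\Gamma_{\rm n}=\big\|(U_R-U_L)\rho^{1/2}\big\|_2^2, \tag{3}$$
where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. This quantity replaces the phase variance of Ref. [1] and involves no Gaussian assumption.

### B. Straight-line and scattering approximations

Ref. [1] gives the force spectrum of a single straight fly-by in terms of the Bessel functions $K_0$ and $K_1$. Summing that spectrum over isotropic encounters, with flux $nv\,2\pi b\,db$ and impact parameters $b>R$, gives
$$\Gamma_{\rm sl}=\frac{8\pi n\kappa^2}{3\hbar^2}\left\langle\frac1v\int\frac{d\omega}{2\pi}|\tilde\Delta(\omega)|^2\,uK_0(u)K_1(u)\right\rangle,\qquad u=\frac{R|\omega|}{v}. \tag{4}$$
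The brackets denote the Maxwell average. For small $u$ we have $uK_0K_1\simeq\ln(2v/e^\gamma R|\omega|)$, with $\gamma$ Euler's constant. Eq. (4) therefore depends on the cutoff $R$ and diverges for point charges.

Scattering theory [3] fails at the opposite end. Its rate integrates $1-\sin(q\Delta)/q\Delta$ against the Rutherford cross-section $8\pi\eta^2dq/q^3$, and it diverges as $q\to0$.

## III. Dephasing of a charged interferometer

We write $\eta=\kappa/\hbar v$ and $k=mv/\hbar$. We define the mean frequency $\bar\omega\propto1/\tau$ of the path by
$$\ln\bar\omega=\frac{\int|\tilde\Delta(\omega)|^2\ln|\omega|\,d\omega}{\int|\tilde\Delta(\omega)|^2d\omega}, \tag{5}$$
and we introduce
$$\begin{aligned}h(x)&=6\int_0^x\Big(\frac{\sin u}{u}-1+\frac{u^2}{6}\Big)\frac{du}{u^3}\\&=\ln x+\gamma-\frac{11}{6}-{\rm Ci}(x)+\frac{\sin x}{x}+\frac{3-\cos x}{x^2}-\frac{2\sin x}{x^3}.\end{aligned} \tag{6}$$

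**Main result.** *Fix $m$, $n$, $T_{\rm gas}$, any $\kappa\neq0$ and any two shapes $\xi_L\ne\xi_R$. As $\tau\to\infty$,*
$$\boxed{\;\Gamma_{\rm n}=\frac{8\pi n\kappa^2}{3\hbar^2}\left\langle\frac1v\int_0^\tau dt\,\Delta^2(t)\,\ln\frac{2v}{e^{\gamma}\,\bar\omega\,b_*(t)}\right\rangle+o(\tau),\;} \tag{7}$$
*where, with $\psi$ the digamma function,*
$$b_*(t)=\frac1k\exp\Big[{\rm Re}\,\psi(1+i\eta)+h\big(2k|\Delta(t)|\big)\Big]. \tag{8}$$

Eq. (7) is the sum of two contributions, which we discuss separately.

### A. Dephasing at second order in the superposition size

Let $F=\kappa x/r^3$ be the force on a gas particle, and let $F(t)$ evolve with the full Hamiltonian $H$. At second order in the paths, but to all orders in $\kappa$, the dephasing is
$$\Gamma^{(2)}=\|\Phi\rho^{1/2}\|_2^2,\qquad \Phi=-\frac1\hbar\int_0^\tau\Delta(t)F(t)\,dt. \tag{9}$$
The matrix elements of $F$ are those of bremsstrahlung. In Appendix D we use this to show that
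$$\Gamma^{(2)}=\frac{8\pi n\kappa^2}{3\hbar^2}\left\langle\frac1v\int_0^\tau dt\,\Delta^2\Big[\ln\frac{2mv^2}{\hbar\bar\omega}-\gamma-{\rm Re}\,\psi(1+i\eta)\Big]\right\rangle+o(\tau). \tag{10}$$
The digamma function is the same one that appears in Bloch's stopping-power formula [14].

### B. Dephasing due to higher orders

Classically, the momentum of a Kepler orbit moves on a circle of radius $m|\kappa|/L$, where $L$ is the angular momentum. The quantum counterpart is a splitting of $p_x$ into a conserved part and a bounded part (Appendix A).

The angular momentum $\hbar\mu$ about the superposition axis is conserved, so $\Gamma_{\rm n}=\sum_\mu\Gamma_\mu$ and $\Gamma^{(2)}=\sum_\mu\Gamma^{(2)}_\mu$. The splitting gives (Appendix B)
$$\big|\Gamma_\mu-\Gamma_\mu^{(2)}\big|\le\frac{C\tau}{(|\mu|+1)^2}. \tag{11}$$
The logarithm thus comes entirely from $\Gamma^{(2)}$, and the rest can be computed one value of $\mu$ at a time. We find (Appendix C)
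$$\Gamma_{\rm n}-\Gamma^{(2)}=-\frac{8\pi n\kappa^2}{3\hbar^2}\left\langle\frac1v\int_0^\tau dt\,\Delta^2\,h(2k|\Delta|)\right\rangle+o(\tau). \tag{12}$$
Adding Eqs. (10) and (12) gives Eq. (7).

## IV. Dephasing results

Eq. (7) has the low-frequency form of Eq. (4), with the cutoff $R$ replaced by a calculated length $b_*(t)$. Its limits, given in Table I, follow from $h(x)\simeq x^2/40$ at small $x$ and $h(x)\simeq\ln x+\gamma-11/6$ at large $x$.

| | $k\lvert\Delta\rvert\ll1$ | $k\lvert\Delta\rvert\gg1$ |
|---|---|---|
| $\lvert\eta\rvert\ll1$ | $e^{-\gamma}\hbar/mv$ | $2e^{-11/6}\lvert\Delta\rvert$ |
| $\lvert\eta\rvert\gg1$ | $\lvert\kappa\rvert/mv^2$ | $2e^{\gamma-11/6}\lvert\eta\Delta\rvert$ |

*Table I. The effective minimum impact parameter $b_*$. Lowest-order perturbation theory in $\kappa$ corresponds to the first row.*

The visibility decays faster than exponentially, so no constant decoherence rate exists. The coefficient of $\tau\ln\tau$ is
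$$A=\frac{8\pi n\kappa^2}{3\hbar^2}\Big\langle\frac1v\Big\rangle\int_0^1\xi^2(s)\,ds,$$
and it receives no corrections from higher orders in $\kappa$ or $\Delta$. Up to $o(\tau)$, the dephasing depends neither on the sign of $\kappa$ nor on the common motion of the arms.

Thermal ions usually fall in the lower right entry of the table. There $b_*\simeq0.57|\eta\Delta|$ is the analogue of the Weisskopf radius [15]. Ions that pass closer than this imprint a relative phase of order one or more, so their effect saturates. This length can exceed the size of the test mass by orders of magnitude.

## V. Applications

### A. Stern-Gerlach interferometer

We take the path of Ref. [1], with maximum size $\Delta x$, acceleration intervals $t_a$ and a hold time $t_e=2t_a$, so that $\tau=6t_a$. For $|\eta|\gg1$ and $k\Delta x\gg1$, Appendix E reduces Eq. (7) to
$$\Gamma_{\rm n}\simeq5.57\,\frac{n\kappa^2(\Delta x)^2\tau}{\hbar^2\bar v}\,\ln\frac{0.68\,\hbar\bar v^2\tau}{|\kappa|\Delta x},\qquad \bar v=\sqrt{\frac{2k_BT_{\rm gas}}{m}}. \tag{13}$$

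For illustration, consider unit charges, $m=4.8\times10^{-26}$ kg, $T_{\rm gas}=300$ K, $\Delta x=0.18\,\mu$m and $\tau=100\,\mu$s. Then $\bar v=415$ m/s, $|\eta|\simeq5\times10^3$ and $b_*\simeq0.5$ mm. The logarithm equals $3.4$, which gives $\Gamma_{\rm n}\simeq n\times7\times10^{-7}\,{\rm m}^3$.

Setting $\eta=0$ in Eq. (8) would raise the logarithm to $12.8$. The straight-line formula with $R=0.5\,\mu$m would give $10.6$.

We expect the long-time form to be accurate when $\bar\omega b_*/\bar v\ll1$, and this ratio is about $0.02$ here. This criterion is a physical estimate, since we have not proved a rate of convergence.

### B. Multi-loop interferometers

Suppose that a loop is repeated $N$ times within the same $\tau$, with any signs. This changes neither $\int\Delta^2dt$ nor the term containing $h$. For paths of bounded speed, Jensen's inequality gives
$$\bar\omega^2\le\frac{\int\dot\Delta^2dt}{\int\Delta^2dt},$$
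and the right-hand side grows as $N^2$. An echo sequence therefore lowers the logarithm in Eq. (7) by at most $\ln N$ plus a constant. It leaves $A$ unchanged.

## VI. Conclusion

We have derived the long-time dephasing of a charged spatial qubit in an ideal Coulomb gas, including the constant under the logarithm. The derivation removes the straight-line, linear-force and Gaussian approximations of Ref. [1], as well as its cutoffs on impact parameter and frequency. Independent species contribute additively to Eq. (7).

The analysis has limitations. We treated point charges, and we do not improve the dipolar formulae of Ref. [1]. The paths are prescribed and collinear. The gas is infinite and non-interacting, so $\bar v\tau$ should be smaller than both the chamber and the Debye length.

The limit $\tau\to\infty$ is taken with all other parameters fixed, and it does not describe the regime $\bar v\tau\lesssim b_*$. The 0.1 mK gate example of Ref. [1] lies in that regime. There $|\kappa|/m\bar v^2\simeq0.8$ m exceeds the size of the chamber, so straight trajectories are not justified either.

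## Appendix A: Coulomb estimates

In Appendices A–D we set $\hbar=m=1$ and take $\tau\ge1$. We write $p=p_x$ and $O(t)=e^{iHt}Oe^{-iHt}$ for any operator $O$. A function $g$ of energy also denotes $g(H)$, and $w=\sqrt\varrho$. Constants $C$ depend only on $\kappa$, the gas and the shapes. Constants $C_g$ may also depend on $g$.

### 1. Splitting of the momentum

We expand in states $u(r)Y_{\ell\mu}/r$ with polar axis $\hat x$, and we work at fixed $\mu$, with $M=|\mu|+1$. In channel $\ell$ the Hamiltonian is
$$H_\ell=-\tfrac12\partial_r^2+\frac{\ell(\ell+1)}{2r^2}+\frac\kappa r .$$
The non-zero blocks of $p$ are the following and their adjoints:
$$p_{\ell,\ell-1}=ic_\ell\Big(-\partial_r+\frac\ell r\Big),\qquad c_\ell=\sqrt{\frac{\ell^2-\mu^2}{4\ell^2-1}},\qquad \ell\ge M. \tag{A1}$$

The ladder operators $B_\ell=-\partial_r+\ell/r+\kappa/\ell$ satisfy [10]
$$B_\ell^\dagger B_\ell=2H_{\ell-1}+\kappa^2/\ell^2,\qquad B_\ell B_\ell^\dagger=2H_\ell+\kappa^2/\ell^2 .$$
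They map normalised eigenfunctions of equal energy into each other:
$$B_\ell u_{\ell-1,E}=\lambda_\ell u_{\ell E},\qquad B_\ell^\dagger u_{\ell E}=\lambda_\ell u_{\ell-1,E},\qquad\lambda_\ell=\sqrt{2E+\kappa^2/\ell^2}. \tag{A2}$$

Let $I_{\ell'\ell}$ move a radial function, unchanged, from channel $\ell$ to channel $\ell'$. Then $p=P+D$, where $P$ and $D$ are self-adjoint with blocks
$$P_{\ell,\ell-1}=ic_\ell B_\ell,\qquad D_{\ell,\ell-1}=-i\frac{\kappa c_\ell}{\ell}I_{\ell,\ell-1}. \tag{A3}$$
By Eq. (A2), $P$ acts as a bounded matrix at each energy, so it commutes with $H$. The operator $D$ is bounded. Both $D$ and $e^{iHt}$ preserve the form domain of $H$, on which the commutators below are defined.

For $\ell\geq1$ we also have
$$\frac{2\ell+1}{r}=B_{\ell+1}+B_\ell^\dagger-\frac\kappa\ell-\frac\kappa{\ell+1},\qquad \partial_r=B_\ell^\dagger-\frac\ell r-\frac\kappa\ell. \tag{A4}$$

### 2. Radial integrals

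For $E=k^2/2>0$ the eigenfunctions behave at large $r$ as [16]
$$u_{\ell E}\simeq\sqrt{\frac2{\pi k}}\,\sin\Big(kr-\eta\ln2kr-\frac{\ell\pi}2+\sigma_\ell\Big),$$
where $\sigma_\ell=\arg\Gamma(\ell+1+i\eta)$.

For $\kappa<0$ there are also bound states with $E_N=-\kappa^2/2N^2$ and $N>\ell$. We normalise them to $\int u^2dr=1/\nu_N$, with $\nu_N=\kappa^2/N^3$. The spectral measure $\nu$ is then $dE$ on $(0,\infty)$ plus atoms of mass $\nu_N$ at $E_N$. We write $\|g\|_\nu^2=\int|g|^2d\nu$.

For $E>0$, evaluating the Wronskian at infinity gives
$$\int_0^\infty\frac{u_{\ell'E}u_{\ell E}}{r^2}dr=\frac2\pi\,\frac{\sin[(\ell'-\ell)\pi/2-\sigma_{\ell'}+\sigma_\ell]}{(\ell'-\ell)(\ell'+\ell+1)}. \tag{A5}$$
This holds for real indices. As $\ell'\to\ell$ it tends to $[1-\frac2\pi{\rm Im}\,\psi(\ell+1+i\eta)]/(2\ell+1)$. Moreover,
$$|{\rm Im}\,\psi(\ell+1+i\eta)|=\sum_{j>\ell}\frac{|\eta|}{j^2+\eta^2}\le\frac\pi2 .$$
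For bound states we use the hydrogenic value $\langle r^{-2}\rangle=\kappa^2/[N^3(\ell+\frac12)]$. On the whole spectrum we therefore have
$$\int_0^\infty\frac{u_{\ell E}^2}{r^2}dr\le\frac2{2\ell+1}. \tag{A6}$$
On the continuum, this is a smoothness estimate in the sense of Kato [17].

### 3. Hilbert–Schmidt bounds

Let $0<|\ell-\ell'|\le3$. By Eq. (A6) and the Cauchy–Schwarz inequality, the kernel $K(E',E)$ of
$$H_{\ell'}-H_\ell=\frac{(\ell'-\ell)(\ell'+\ell+1)}{2r^2}$$
is bounded by a universal constant. It vanishes between degenerate bound states, because there it equals $(E'-E)\int u_{\ell'E'}u_{\ell E}\,dr$.

Integrating the Heisenberg equation shows that $I_{\ell'\ell}(t)-I_{\ell'\ell}$ has the kernel $K(E',E)(e^{i\omega t}-1)/\omega$, where $\omega=E'-E$. We claim that
$$\big\|[I_{\ell'\ell}(t)-I_{\ell'\ell}]\,g\big\|_2^2\le C|t|\,\|g\|_\nu^2. \tag{A7}$$

It suffices to bound $\int_{E'\ne E}\min(t^2,4/\omega^2)\,d\nu(E')$ by $C|t|$ for every $E$ in the spectrum. The continuum contributes at most $8|t|$. For an atom $E_N\ne E$ we have
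$$|E-E_N|\ge E_{N+1}-E_N\ge\tfrac38\nu_N .$$
Spreading the atom over $[E_N,E_{N+1}]$ thus gives a density of at most $8/3$, and it at most doubles the distance to $E$. The atoms therefore also contribute at most $C|t|$, which proves Eq. (A7).

We call $g$ a *smooth weight* if $|g|+|g'|\le C_ge^{-cE}$ above the bottom of the spectrum, for some $c>0$. Define $G(t)=p(t)-p=D(t)-D$. For a smooth weight,
$$\|D\|+\|G(t)\|\le C/M, \tag{A8}$$
$$\|G(t)g\|_2^2\le C|t|\,\|g\|_\nu^2/M, \tag{A9}$$
$$\|[D,g]\|_2^2\le C_g/M, \tag{A10}$$
$$\|[P,G(t)]\,g\|_2^2\le C_g|t|/M^3\qquad(\mu\ne0). \tag{A11}$$

Eq. (A8) follows from Eq. (A3). Eq. (A9) follows from Eq. (A7) and $\sum_{\ell\ge M}\ell^{-2}\le2/M$. Eq. (A10) follows from the same sum, since $[I_{\ell'\ell},g]$ has the square-integrable kernel $K(E',E)[g(E)-g(E')]/\omega$.

For Eq. (A11), set $Z=[P,D]=[p,D]$, so that $[P,G(t)]=Z(t)-Z$. Multiplying the blocks gives
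$$Z_{\ell+1,\ell-1}=\frac{\kappa c_\ell c_{\ell+1}}{\ell(\ell+1)}\Big(-\partial_r+\frac{2\ell+1}r\Big),\qquad Z_{\ell\ell}=2\kappa\Big(\frac{c_\ell^2}\ell-\frac{c_{\ell+1}^2}{\ell+1}\Big)\partial_r,$$
and $Z_{\ell-1,\ell+1}=-Z_{\ell+1,\ell-1}^\dagger$. All prefactors are $O(\ell^{-2})$, uniformly for $\ell\ge|\mu|\ge1$.

By Eq. (A4), each block $Z_{\ell'\ell}$ is then a combination of $I_{\ell',\ell+1}B_{\ell+1}$, $I_{\ell',\ell-1}B_\ell^\dagger$ and $I_{\ell'\ell}$, with coefficients $O(\ell^{-2})$. The ladder operators intertwine the time evolutions and only multiply $g$ by a factor with $\lambda^2\le2|E|+\kappa^2$. Applying Eq. (A7) and summing $\ell^{-4}$ over $\ell\geq|\mu|$ gives Eq. (A11).

## Appendix B: Bound on the higher orders

Consider one arm $x(t)$. In the frame moving with it, the Hamiltonian is $H-\dot xp$. Because the path closes, $U=e^{-iH\tau}W$ with $W=W(\tau,0)$, where
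$$\partial_tW(t,t')=i\dot x(t)\,[P+D(t)]\,W(t,t').$$
In the interaction picture with respect to $P$, this equation has a norm-convergent Dyson series. The total variation $\int|\dot x|dt$ does not depend on $\tau$.

Comparing $W$ with the evolution generated by $\dot xp$ gives
$$W-1=i\int_0^\tau dt\,\dot x(t)\,W(\tau,t)\,G(t)\,e^{ix(t)p}. \tag{B1}$$
Comparing with the evolution generated by $\dot xP$, and using Eq. (A8), gives
$$\|W(\tau,t)-e^{-ix(t)P}\|+\|e^{ix(t)p}-e^{ix(t)P}\|\le C/M. \tag{B2}$$

Let $g$ be a smooth weight. Since $[p,g]=[D,g]$, we have $\|[e^{ixp},g]\|_2\le|x|\,\|[D,g]\|_2$. Eqs. (A8) and (A10) then yield
$$\|Ge^{ixp}g-Gg\,e^{ixp}\|_2\le C_gM^{-3/2}. \tag{B3}$$
Inserting this and Eq. (A9) into Eq. (B1), we obtain
$$\|(W-1)g\|_2\le C\sqrt{\tau/M}\,\|g\|_\nu+C_gM^{-3/2}. \tag{B4}$$

The first-order term is $i\Phi_x$, where $\Phi_x=\int\dot xG\,dt=-\int xF(t)\,dt$. To bound the remainder, we use the identity
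$$\begin{aligned}W(\tau,t)Ge^{ixp}g-Gg={}&[W(\tau,t)-e^{-ixP}]\,Ge^{ixp}g+e^{-ixP}G\,[e^{ixp},g]\\&+e^{-ixP}Gg\,(e^{ixp}-e^{ixP})-i\int_0^xdy\,e^{-iyP}[P,G]\,g\,e^{iyP}.\end{aligned}$$
The first three terms have Hilbert–Schmidt norm at most $C_g\sqrt\tau M^{-3/2}$, by Eqs. (A9), (B2) and (B3). So does the fourth, by Eq. (A11). Hence
$$\|(W-1-i\Phi_x)g\|_2\le C_g\sqrt\tau\,M^{-3/2},\qquad\|\Phi_xg\|_2\le C_g\sqrt{\tau/M}. \tag{B5}$$
For $\mu=0$, the first bound follows directly from Eqs. (A9) and (B4).

These norms cannot increase when $|g|$ is decreased pointwise. Since $w$ is dominated by the smooth weight $Ce^{-E/2k_BT_{\rm gas}}$, Eq. (B5) also holds for $w$. We now write $W_R-W_L=i\Phi+Q$, and obtain
$$|\Gamma_\mu-\Gamma^{(2)}_\mu|\le\big(2\|\Phi w\|_2+\|Qw\|_2\big)\|Qw\|_2\le C\tau/M^2 .$$
This is Eq. (11).

## Appendix C: Long-time limit of the higher orders

### 1. Asymptotic momenta

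A Coulomb wave packet approaches its outgoing part in norm as $t\to+\infty$, and its incoming part as $t\to-\infty$ [18]. These parts depend on $\ell$ only through $e^{\pm i(\sigma_\ell-\ell\pi/2)}$. On the scattering subspace we therefore have the strong limits
$$I_{\ell,\ell-1}(t)\to\pm ie^{\mp i\vartheta_\ell},\qquad\vartheta_\ell=\sigma_\ell-\sigma_{\ell-1}=\arctan(\eta/\ell).$$
Thus $D(t)\to D_\pm$ strongly on this subspace, which $D_\pm$ preserves. The operators $p_\pm=P+D_\pm$ commute with $H$, and Eqs. (A2) and (A3) give
$$(p_\pm)_{\ell,\ell-1}=ikc_\ell\,e^{\mp i\vartheta_\ell}. \tag{C1}$$
At fixed energy, the diagonal unitary $(-i)^\ell e^{-i\sigma_\ell}$ maps $p_-$ to $k\cos\theta$ and $p_+$ to $S^\dagger(k\cos\theta)S$. Here $S=e^{2i\sigma_\ell}$ is the Coulomb scattering matrix.

Below, $\|\cdot\|_E$ is the Hilbert–Schmidt norm at fixed $E$ and $\mu$. By Eq. (C1), $\|p_+-p_-\|_E\le C$.

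### 2. The second-order term at fixed $\mu$

In terms of the kernel of $F$,
$$\Gamma^{(2)}_\mu=\sum_{\ell,\ell'}\int dE\,\varrho(E)\int d\nu(E')\,|F_{\ell'\ell}(E',E)|^2\,|\tilde\Delta(E'-E)|^2. \tag{C2}$$
Only $\ell'=\ell\pm1$ contributes. We have $|F_{\ell'\ell}|\le C/(\ell+1)$ by Eq. (A6), and $|\tilde\Delta(\omega)|\le C\min(\tau,1/|\omega|)$.

A bound final state $E_N$ requires $\ell\le N$. After summing over all $\mu$, the bound final states therefore contribute at most
$$C\sum_NN^{-3}(1+\ln N)\min(\tau,N^2)=O(\ln^2\tau). \tag{C3}$$

On the continuum, $u_{\ell E}/r$ is pointwise continuous in $E$, and its norm is continuous by Eq. (A5). It is therefore continuous in $L^2$, so $F_{\ell'\ell}$ is continuous. Eqs. (A5) and (C1) give $2\pi F(E,E)=p_+-p_-$. Rescaling $\omega$ by $\tau$ and using dominated convergence, we find
$$\frac{\Gamma_\mu^{(2)}}\tau\to\int\frac{dE}{2\pi}\varrho\int_0^1ds\,\xi^2(s)\,\|p_+-p_-\|_E^2. \tag{C4}$$
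The same argument applies to $G(\tau u)=\int_0^{\tau u}F(t)\,dt$ for $0\le u\le1$. For $g\in C_c^\infty(0,\infty)$ it gives
$$\frac{2\pi}\tau\|G(\tau u)g\|_2^2\to u\int dE\,|g|^2\|p_+-p_-\|_E^2. \tag{C5}$$

### 3. The full dephasing at fixed $\mu$

Take $g\in C_c^\infty(0,\infty)$ and form the wave packets $\chi_\ell=\int dE\,g(E)|E,\ell,\mu\rangle$. For a bounded operator $O$, set $O^s=O(-\tau s)$. Plancherel's theorem gives
$$\frac{2\pi}{\tau}\|Og\|_2^2=\sum_\ell\int_{-\infty}^\infty ds\,\|O^s\chi_\ell\|^2. \tag{C6}$$

The operator $W_j^s$ is generated by $\xi_j'(u)[P+D(\tau(u-s))]$ for $0\le u\le1$. We take the strong limits of Sec. C.1 term by term in the Dyson series. For $0<s<1$ this gives
$$W_j^s\chi_\ell\to e^{-i\xi_j(s)p_+}e^{i\xi_j(s)p_-}\chi_\ell. \tag{C7}$$
For $s\notin[0,1]$ the limit is $\chi_\ell$.

We must justify taking this limit under the sum and integral in Eq. (C6). By Eq. (B1) and the Cauchy–Schwarz inequality,
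$$\|(W_R^s-W_L^s)\chi_\ell\|^2\le C\sum_j\int_0^1du\,|\xi_j'(u)|\,y_j,\qquad y_j=\big\|[G(\tau u)e^{i\xi_j(u)p}]^s\chi_\ell\big\|^2 .$$
The bounded functions $y_j$ converge almost everywhere to
$$\mathbf 1_{0<s<u}\,\|(p_+-p_-)e^{i\xi_j(u)p_-}\chi_\ell\|^2 .$$
Summed over $\ell$ and integrated over $s$, this limit equals the right-hand side of Eq. (C5), because $e^{i\xi_jp_-}$ is unitary at each energy.

By Eqs. (B3), (C5) and (C6), $\sum_\ell\int y_j\,ds$ converges to that same value. By Eqs. (A9) and (B3), it is bounded uniformly in $u$ and $\tau$. The majorant thus converges almost everywhere, and its integral converges to the integral of its limit. These are the hypotheses of the generalised dominated convergence theorem [19]. Using Eq. (C7) and unitary invariance of $\|\cdot\|_E$, we conclude that
$$\frac1\tau\|(W_R-W_L)g\|_2^2\to\int\frac{dE}{2\pi}|g|^2\int_0^1ds\,\big\|e^{i\xi(s)p_+}-e^{i\xi(s)p_-}\big\|_E^2. \tag{C8}$$

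It remains to replace $g$ by $w$. Since $\nu$ has no atom at $E=0$, for any $\epsilon>0$ we can choose $g$ and a smooth weight $g_\epsilon$ with $|w-g|\le g_\epsilon$ and $\|g_\epsilon\|_\nu\le\epsilon$. Eq. (B4) then gives
$$\limsup_{\tau\to\infty}\tau^{-1/2}\|(W_R-W_L)(w-g)\|_2\le C\epsilon .$$
The right-hand side of Eq. (C8) is continuous in $g\in L^2$, because $\|e^{i\xi p_+}-e^{i\xi p_-}\|_E\le|\xi|\,\|p_+-p_-\|_E$. Hence Eq. (C8) holds for $w$.

### 4. The sum over $\mu$

Eq. (11) allows us to sum the difference of Eqs. (C8) and (C4) over $\mu$. This gives
$$\frac{\Gamma_{\rm n}-\Gamma^{(2)}}\tau\to\int\frac{dE}{2\pi}\varrho\int_0^1ds\,J,$$
where
$$J=\sum_\mu\Big(\big\|[S,e^{i\xi k\cos\theta}]\big\|_E^2-\big\|[S,\xi k\cos\theta]\big\|_E^2\Big).$$

At fixed $\mu$ both commutators are Hilbert–Schmidt, so they are determined by their kernels at $\theta\ne\theta'$. Away from the forward direction, $S$ has a smooth kernel given by the Coulomb amplitude [11]:
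$$|S(\hat{\mathbf n},\hat{\mathbf n}')|^2=\frac{\eta^2k^4}{\pi^2q^4},\qquad\mathbf q=k(\hat{\mathbf n}-\hat{\mathbf n}').$$
The two commutators multiply the squared kernel by $2-2\cos\xi q_x$ and by $\xi^2q_x^2$, respectively. The difference is non-positive and independent of the azimuths. Tonelli's theorem and Parseval's identity in the azimuths therefore give
$$\begin{aligned}J&=\int d\hat{\mathbf n}\,d\hat{\mathbf n}'\,|S|^2\big(2-2\cos\xi q_x-\xi^2q_x^2\big)\\&=16\kappa^2\int_0^{2k}\frac{dq}{q^3}\Big(1-\frac{\sin q\xi}{q\xi}-\frac{q^2\xi^2}6\Big)=-\frac83\kappa^2\xi^2\,h(2k|\xi|).\end{aligned}$$
Finally, $\int dE\,\varrho\,f=2\pi^2n\langle f/v\rangle$ for any function $f$ of energy. This proves Eq. (12).

## Appendix D: The force spectrum

For $E,E'>0$ we define $\Lambda$ by
$$\sum_{\mu,\ell,\ell'}|F_{\ell'\ell}(E',E)|^2=\frac{2\kappa^2}{3\pi^2}\Lambda(E',E).$$
Eqs. (C2) and (C3) then give, with $E'=E+\omega$,
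$$\Gamma^{(2)}=\frac{4\kappa^2}{3\pi}\int dE\,\varrho\int_{E'>0}\frac{d\omega}{2\pi}|\tilde\Delta(\omega)|^2\Lambda+O(\ln^2\tau). \tag{D1}$$

Sommerfeld's formula [12] states that, for either sign of $\kappa$,
$$\Lambda=\frac{\pi^2e^{-\pi\kappa|1/k-1/k'|}}{4\sinh\pi\eta\,\sinh\pi\eta'}\,X\partial_X|Y|^2, \tag{D2}$$
where
$$Y={}_2F_1(i\eta,i\eta';1;-X),\qquad X=\frac{4kk'}{(k-k')^2}.$$
As $\kappa\to0$ it reduces to $\ln[(k+k')/|k-k'|]$, in agreement with the plane-wave matrix elements. Its soft limit
$$\Lambda_0=\ln\frac{4E}{|\omega|}-\gamma-{\rm Re}\,\psi(1+i\eta)$$
is known at fixed $E$ (see, e.g., Ref. [20]). We need enough uniformity to take the thermal average. We therefore consider the window
$$(\ln\tau)^{-3/2}\le E\le(\ln\tau)^2,\qquad\tau^{-2}\le|\omega|\le\tau^{-1/2}.$$

### 1. Inside the window

Here $c/\ln\tau\le|\eta|\le C(\ln\tau)^{3/4}$ and $\ln X=O(\ln\tau)$. Both $|\eta-\eta'|$ and $X^{-1/2}$ are at most $\tau^{-1/2+o(1)}$.

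With $a=i\eta$ and $a'=i\eta'$, the Barnes representation is [16]
$$Y=\frac1{\Gamma(a)\Gamma(a')}\int\frac{dz}{2\pi i}\,\frac{\Gamma(a+z)\Gamma(a'+z)\Gamma(-z)}{\Gamma(1+z)}X^z .$$
We move the contour to ${\rm Re}\,z=-\frac12$. On that line $|\Gamma(-z)/\Gamma(1+z)|=1$ and $|\Gamma(a+z)|\le Ce^{-\pi|{\rm Im}(a+z)|/2}$. The prefactor is at most $Ce^{C|\eta|}=\tau^{o(1)}$. The line therefore contributes at most $\tau^{-1/2+o(1)}$ to $Y$ and to $X\partial_XY$.

We write the residues at $-a$ and $-a'$ as one integral over a circle about $-a$. Its radius is $c'/\ln\tau$, with $c'$ small enough to exclude $z=0$. On this circle $|X^z|\le C$, while the other factors and their $a'$-derivatives are at most $\tau^{o(1)}$. Setting $a'=a$ thus costs another $\tau^{-1/2+o(1)}$. The resulting double pole gives
$$Y=\frac{X^{-a}\,[\ln X-2\gamma-\psi(a)-\psi(1-a)]}{\Gamma(a)\Gamma(1-a)}+O(\tau^{-1/2+o(1)}),$$
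and this estimate may be differentiated once with $X\partial_X$.

We now use
$$|\Gamma(a)\Gamma(1-a)|=\frac{\pi}{|\sinh\pi\eta|},\qquad{\rm Re}\,\psi(a)={\rm Re}\,\psi(1-a)={\rm Re}\,\psi(1+i\eta),$$
together with $X=(4E/\omega)^2[1+O(|\omega|/E)]$. Eq. (D2) then gives $\Lambda=\Lambda_0+O(\tau^{-1/2+o(1)})$, uniformly in the window.

### 2. Outside the window

The complement of the window has mass $O(\tau(\ln\tau)^{-3/2})$ under the measure $\varrho\,|\tilde\Delta|^2dE\,d\omega$. The channels $\ell\le\tau^2$ contribute at most $C\ln\tau$ to $\Lambda$, by the bound $|F_{\ell'\ell}|\le C/(\ell+1)$. Their contribution to Eq. (D1) is therefore $o(\tau)$.

For $\ell>\tau^2$, Eqs. (A2), (A4) and (A6) give
$$\int\frac{u_{\ell E}^2}{r^4}\,dr\le\frac{C(1+E)}{\ell^3}.$$
By the triangle inequality in Eq. (9), these channels contribute at most $C\tau^2\sum_{\ell>\tau^2}(2\ell+1)\ell^{-3}=O(1)$.

Finally, $|\Lambda_0|\le C(1+|\ln E|+|\ln|\omega||)$, so the integral of $\Lambda_0$ outside the window is also $o(\tau)$. We may thus replace $\Lambda$ by $\Lambda_0$ in Eq. (D1) and integrate over all $\omega$. Parseval's identity and Eq. (5) then give Eq. (10).

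## Appendix E: Constants for the Stern-Gerlach path

We set $t_a=\Delta x=1$. The acceleration $\ddot\Delta$ jumps by $1,-2,1,-1,2,-1$ at $t=0,1,2,4,5,6$. Summing the products of pairs of jumps at distance $d=1,\dots,6$ gives
$$A_d=-8,\ 1,\ 4,\ -6,\ 4,\ -1 .$$
The Fourier transform of $|\omega|^{-\alpha}$, continued analytically in $\alpha$, yields
$$\int\frac{d\omega}{2\pi}|\omega|^{6-\alpha}|\tilde\Delta|^2=\frac{\sum_dA_d\,d^{\alpha-1}}{\Gamma(\alpha)\cos(\pi\alpha/2)}.$$
Its value and derivative at $\alpha=6$ give
$$\int\Delta^2dt=\frac{53}{15},\qquad\ln\bar\omega=\psi(6)-\frac{\sum_dA_d\,d^5\ln d}{\sum_dA_d\,d^5}=-1.223 .$$
Hence $\bar\omega\tau=1.77$. Integrating over the parabolic segments gives $\int\Delta^2\ln\Delta\,dt\big/\int\Delta^2dt=-0.087$.

The Maxwell averages are $\langle1/v\rangle=2/(\sqrt\pi\,\bar v)$ and $\langle v^{-1}\ln v^2\rangle=\langle1/v\rangle(\ln\bar v^2-\gamma)$. With the lower right entry of Table I, the prefactor in Eq. (13) is $424\sqrt\pi/135=5.57$. The constant under the logarithm is $e^{11/6-3\gamma+0.087}/1.77=0.68$.
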